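\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs,tabularx,array}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\WE}{W_6^{\mathrm E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\sD}{\mathsf D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sh}{\mathsf h}
\newcommand{\sk}{\mathsf k}
\newcommand{\be}{\mathbf e}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sgn}{\operatorname{sgn}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
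\newtheorem{criterion}[theorem]{Zakharov--Schulman criterion}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Six-wave scattering of deep-water waves at arbitrary bandwidth:
sharp sign reversal and all three-minus amplitudes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the sign of the complete six-wave coefficient \(\WE\) of the
deep-water Euler Hamiltonian on the whole manifold of unidirectional
\(3\to3\) resonances.  Sutherland and Yim proved that it is negative on
compact generic patches in the narrowband limit.  We prove that, on every
non-permutation resonance,
\[
 \WE<0\ \text{ if }\ \frac{k_{\max}}{k_{\min}}\le1.273\ldots,
 \qquad
 \WE>0\ \text{ if }\ \frac{k_{\max}}{k_{\min}}\ge1.327\ldots.
\]
Both constants are algebraic and optimal.  Between them the coefficient
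vanishes on an analytic hypersurface, which each line of common frequency
shifts crosses exactly once.  The proof expresses the kinetic and potential
energies through one function of the harmonic moments of the fluid domain.
The same method gives a closed formula for the tree amplitude with three
negative wavenumbers and any number of positive ones.  We deduce that a
regular conserved quantity of the full Euler system with a locally integrable
quadratic symbol agrees at leading order with a combination of energy and
momentum.  We also sum the six-wave coefficient of the Hamiltonian Dysthe
family exactly, and so extend the Sutherland--Yim persistence theorem from
compact patches to all resonances in a bounded spectral window.
\end{abstract}

\section{Introduction and main results}

Weakly nonlinear gravity waves exchange energy through the resonant terms of
their Hamiltonian normal form \cite{Zakharov1968}.  On deep water with one
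horizontal dimension there are no resonant triads, and the quartic
coefficient vanishes on every non-permutation resonance
\cite{DZ1994,CW1995}.  The quintic coefficient does not vanish
\cite{CW1995,DLZ1995}, but a resonant quintet cannot fit in a narrow spectral
band.  For a band of waves travelling in one direction, the first resonant
exchange is therefore governed by the \(3\to3\) coefficient \(\WE\).

Sutherland and Yim \cite{SY} found the narrowband limit of this coefficient.
For wavenumbers \(1+\mu z_j\), with \(z\) near a compact subset \(K\) of a
generic resonance chamber, their Theorem~8.1 gives
\begin{equation}
 \frac\mu4\WE=-\frac8L+O_K(\mu),\qquad L=\max_jz_j-\min_jz_j.
 \label{eq:SY-Euler}
\end{equation}
They derive it from their main result, Theorem~2.1, which gives
\begin{equation}
 W_6=\eps\frac{4BD}{aL}+O_K(\eps^2)
 \label{eq:SY-Dysthe}
\end{equation}
for a family of Hamiltonian Dysthe equations.  In both statements the
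admissible range of the small parameter is not explicit and depends on
\(K\), which must stay away from the zeros of nine virtual denominators.

We ask how far the nonvanishing in \eqref{eq:SY-Euler} extends.  It holds
with no compactness assumption up to an explicit bandwidth.  The coefficient
then passes through zero once, and keeps the opposite sign at all larger
bandwidths.

\subsection{The sign on the whole resonance manifold}

Let \(\rho_-=1.1283\ldots\) and \(\rho_+=1.152\ldots\) be the roots in
\((1,\sqrt2)\) of, respectively,
\begin{equation}
\begin{aligned}
 f_-(\rho)&=-2\rho^8+\rho^7+13\rho^6-5\rho^5-29\rho^4+7\rho^3+7\rho^2
            +10\rho+2,\\
 f_+(\rho)&=-11\rho^5-5\rho^4+21\rho^3+\rho^2-2\rho.
\end{aligned}
\label{eq:thresholds}
\end{equation}
Theorem~\ref{thm:main} states that, on every non-permutation resonance of six
positive wavenumbers,
\begin{equation}
 \frac{k_{\max}}{k_{\min}}\le\rho_-^2\ \Longrightarrow\ \WE<0,
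 \qquad
 \frac{k_{\max}}{k_{\min}}\ge\rho_+^2\ \Longrightarrow\ \WE>0.
 \label{eq:intro-sign}
\end{equation}
Every ratio strictly between \(\rho_-^2\) and \(\rho_+^2\) occurs at some
zero of \(\WE\).  In particular, the leading term of \eqref{eq:SY-Euler} has
the wrong sign once the largest wavenumber exceeds the smallest by a third.
Corollary~\ref{cor:narrow} removes \(K\) from \eqref{eq:SY-Euler} and supplies
the next term.  Theorem~\ref{thm:Dysthe} removes \(K\) from
\eqref{eq:SY-Dysthe}.

\subsection{Higher multiplicity and conserved quantities}

When all legs are counted as incoming, \(\WE\) is a \emph{three-minus}
amplitude: three of its wavenumbers are negative.
Theorem~\ref{thm:three-minus} evaluates the three-minus amplitude for any
number of legs and any signs of the frequencies.  The answer is one contact
term and one sum of exchange terms.  More generally,
Theorem~\ref{thm:trees} reduces an amplitude with \(m\) negative wavenumbers
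to trees with at most \(m-1\) vertices, each depending on the frequencies
through one explicit factor.

Since the zero set of \(\WE\) has measure zero, the Zakharov--Schulman test
applies to the Euler system itself.  Theorem~\ref{thm:symbols} classifies its
quadratic leading symbols assuming only local integrability.  The
classification in \cite{SY} concerns the Dysthe models and \(C^3\) symbols.

\subsection{Relation to prior six-wave calculations and organization}

Dyachenko, Kachulin, and Zakharov \cite{DKZ2013} found a nonzero six-wave
amplitude for a quartic truncation.  Amplitudes with one negative wavenumber
vanish \cite{Ussembayev,Hydrotope}.  Arkani-Hamed et al.\ \cite{Hydrotope}
identified all two-minus amplitudes with volumes of slices of a box, and Cao
et al.\ \cite{Cao} derived that formula from the action.  The latter paper
also announces a soft recursion for higher sectors.

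Two recent papers are closest to this one.  Zhou, Wadekar, and Zaldarriaga
\cite{ZWZ} discovered a closed expression for the \emph{six-point}
three-minus amplitude, supported by 140 exact tests in 58 chambers.  They
list arbitrary multiplicity as open.  Thus the existence of a six-point
formula is not new here, although our derivation is independent and we have
not compared the two expressions term by term.  Simson \cite{Simson} showed
that, after the flow of the cubic normal-form generator, no term of the
Hamiltonian has just one wavenumber of the minority sign.  The vanishing
statement in Lemma~\ref{lem:kernels} is a Lagrangian version of his rule.
To our knowledge, the sign theorem, the three-minus formula at every
multiplicity, and the one-potential form of the Lagrangian are new.

Several tools are borrowed.  Harmonic moments come from Hele--Shaw flow
\cite{Richardson}.  Our potential \(\cK\) is a formal version of the
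dispersionless tau-function of \cite{MWZ}, in the channel geometry that
Zabrodin \cite{Zabrodin} related to Hurwitz numbers.  Identity
\eqref{eq:third} is modelled on the residue formula for third derivatives of
such functions \cite{BMRWZ}.  The variables \(\zeta,\bar\zeta\) are Bochner's
normal coordinates for a K\"ahler potential \cite{Bochner}, and the resulting
tree rules resemble those of \cite{CSW}.  Burgers flows already appear in the
water-wave normal form of \cite{CS2016}.

Sections~\ref{sec:setup} and \ref{sec:normal} state the main theorem and
identify \(\WE\) with a critical value of the action.
Sections~\ref{sec:potential} and \ref{sec:three} compute such critical
values, and Section~\ref{sec:sign} proves the main theorem.
Sections~\ref{sec:ZS} and \ref{sec:Dysthe} treat conserved quantities and the
Dysthe family.  As in \cite{SY}, all statements concern finitely many Taylor
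coefficients, and no convergence of a normal form is assumed.

\subsection{Notation guide}

\begin{center}
\small
\begin{tabularx}{\textwidth}{@{}p{0.26\textwidth}X@{}}
\toprule
Symbol & Meaning\\
\midrule
\(p_i=u_i^2,\ q_\alpha=v_\alpha^2\) & Euler wavenumbers \(p,q\) and
frequencies \(u,v\)\\
\(k_A,\omega_A,p_A,u_A\) & Sums over an index set \(A\)\\
\(e_2\), \(t_+\) & Second elementary symmetric function; \(\max(t,0)\)\\
\(\rho,s,\delta\) & Coordinates of a sextet, with
\(\rho^2=k_{\max}/k_{\min}\)\\
\(M_N\) & Tree amplitude of \(N\) waves of unit elevation\\
\(\cK,\ \kappa_{n,m}\) & Potential and its normalized Taylor kernels\\
\(a,\gamma,B,c,d,e\) & Dysthe coefficients of \cite{SY}\\
\bottomrule
\end{tabularx}
\end{center}

\section{Canonical Hamiltonian and resonance geometry}
\label{sec:setup}

\subsection{Fourier convention and normalization}

We use the normalization of \cite[Section~8.1]{SY}.  With unit gravity,
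\[
 H=\frac12\int\bigl[\eta^2+\xi G(\eta)\xi\bigr]\dd x,
\]
where \(G(\eta)\) is the Dirichlet--Neumann operator.  The Fourier transform
is unitary, and the normal variable \(b\) is defined by
\begin{equation}
 \widehat\eta(k)=\frac{|k|^{1/4}}{\sqrt2}
   \bigl[b(k)+\overline{b(-k)}\bigr],\qquad
 \widehat\xi(k)=-\frac{\ii|k|^{-1/4}}{\sqrt2}
   \bigl[b(k)-\overline{b(-k)}\bigr].
 \label{eq:normal-variable}
\end{equation}
Remove the cubic terms and then the nonresonant quartic terms by Lie
transforms.  The \(3\to3\) part of degree six in the result is
\begin{equation}
 \frac1{3!\,3!}\int\WE(p;q)\prod_{i=1}^3b(p_i)\overline{b(q_i)}\;
 \frac{\delta(\sum p_i-\sum q_\alpha)}{(2\pi)^2}\dd^3p\dd^3q,
 \label{eq:W6-definition}
\end{equation}
with \(\WE\) symmetric in each triple.

\subsection{Exact six-wave geometry}
\label{subsec:geometry}

For positive wavenumbers put \(u_i=\sqrt{p_i}\) and
\(v_\alpha=\sqrt{q_\alpha}\).  Resonance means
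\begin{equation}
 \sum u_i=\sum v_\alpha,\qquad \sum u_i^2=\sum v_\alpha^2.
 \label{eq:resonance}
\end{equation}
Let \(\mathcal R\) be the set of positive solutions in which \(v\) is not a
permutation of \(u\).  Adding the same number to all six frequencies
preserves \eqref{eq:resonance}.  We call the resulting half-lines in
\(\mathcal R\) \emph{shift lines}.

The cubics \(P(z)=\prod(z-u_i)\) and \(Q(z)=\prod(z-v_\alpha)\) differ by a
nonzero constant.  Sort both triples, and exchange them if necessary so that
\(P<Q\).  Then \(P(v_\alpha)<0<Q(u_i)\), so
\(v_\alpha\in(-\infty,u_1)\cup(u_2,u_3)\) and
\(u_i\in(v_1,v_2)\cup(v_3,\infty)\).  Equality of the sums excludes
\(u_1>v_3\), and therefore
\begin{equation}
 v_1<u_1\le u_2<v_2\le v_3<u_3.
 \label{eq:interlacing}
\end{equation}
Write
\[
 u=v_1\,(1+\sigma_1,\ 1+\sigma_2,\ \rho),\qquad
 v=v_1\,(1,\ \rho-\beta_2,\ \rho-\beta_1).
\]
Then \eqref{eq:resonance} is equivalent to
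\begin{equation}
 \rho-1=\sigma_1+\sigma_2+\beta_1+\beta_2,\qquad
 \sigma_1\sigma_2=\beta_1\beta_2=:\delta.
 \label{eq:cone}
\end{equation}
A shift line corresponds to a ray
\(\theta\mapsto\theta(\sigma_1,\sigma_2,\beta_1,\beta_2)\), \(\theta>0\), and
is parametrized by \(\rho\in(1,\infty)\).  Put
\[
 s=1+\sigma_1+\sigma_2,\qquad w=s+\delta,\qquad
 e_2=\rho+s+\rho s+\delta,\qquad t_j=\beta_j(2\rho-\beta_j).
\]
When \(v_1=1\), we have \(w=u_1u_2\) and \(e_2=e_2(u)=e_2(v)\).  The closure
of the range of \((\rho,s,\delta)\) is
\begin{equation}
 1\le s\le\rho,\qquad 0\le4\delta\le\min(s-1,\rho-s)^2.
 \label{eq:domain}
\end{equation}
Its face \(\delta=0\) consists of the permutation resonances.

\subsection{Main theorem}

Let \(\psi(t)=3-3t+t^2\) for \(0\le t\le1\) and \(\psi(t)=1/t\) for
\(t\ge1\), so that \(t\psi(t)=1-(1-t)_+^3\).  Define
\begin{equation}
 \cF=\cF_0+\sum_{j=1}^2\psi(t_j)
 \bigl[w(\rho-\beta_j)(2\rho-\beta_j)-(\rho-1)e_2t_j\bigr],
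 \label{eq:F}
\end{equation}
where
\begin{equation}
\begin{aligned}
 \cF_0={}&\rho^2(1-s-9s^2-11s^3)+\rho(4s^3+7s^2-1)+3s^3-s\\
 &+\delta\bigl[\rho^2(2-5s-15s^2)-\rho(3-2s+5s^2)+11s^2+2s-1\bigr]\\
 &+\delta^2\bigl[-\rho^2(2+6s)+\rho(1-13s)+12s+2\bigr]+\delta^3(4-6\rho).
\end{aligned}
\label{eq:F0}
\end{equation}

\begin{theorem}[Six-wave coefficient at arbitrary bandwidth]
\label{thm:main}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item At the generic points of \(\mathcal R\), in the sense of
Section~\ref{sec:normal},
\begin{equation}
 \boxed{\ \WE=-4\,k_{\min}^4\,(p_1p_2p_3q_1q_2q_3)^{1/4}\,
 \frac{\cF}{\rho-1}.\ }
 \label{eq:main}
\end{equation}
These points are dense and include all points with \(\rho\le\sqrt2\).  The
formula extends \(\WE\) continuously to \(\mathcal R\).

\item On each shift line \(\WE\) has exactly one zero \(\rho_*\), which is
simple.  It is negative for \(\rho<\rho_*\) and positive for
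\(\rho>\rho_*\).  The zeros form a real-analytic hypersurface of
\(\mathcal R\).

\item The set of values of \(\rho_*\) is exactly the open interval
\((\rho_-,\rho_+)\).  Hence \eqref{eq:intro-sign} holds, and neither constant
can be improved.
\end{enumerate}
\end{theorem}

\begin{corollary}[Uniform two-term narrowband law]
\label{cor:narrow}
Consider any point of \(\mathcal R\) with wavenumbers \(1+\mu z_j\),
\(|z_j|\le R\).  Let \(z_-\) and \(z_+\) be the least and greatest \(z_j\),
let \(L=z_+-z_-\), and let \(S\) be the sum of the three incoming \(z_j\).
Then, as \(\mu\downarrow0\),
\[
 \frac\mu4\WE
 =-\frac1L\Bigl[8+\mu\,(19S+35z_--40z_+)+O_R(\mu^2)\Bigr].
\]
\end{corollary}

\section{Normal form and the critical value of the action}
\label{sec:normal}

A resonance of \(N\ge4\) legs is a list of real pairs \((k_j,\omega_j)\) with
\(\omega_j^2=|k_j|\) and \(\sum k_j=\sum\omega_j=0\).  It is \emph{generic}
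if \(k_A\ne0\) for every nonempty proper subset \(A\subset\{1,\dots,N\}\),
and \(\omega_A^2\ne|k_A|\) for \(2\le|A|\le N-2\).  A point of
\(\mathcal R\) has the legs \((p_i,u_i)\) and \((-q_\alpha,-v_\alpha)\).

We use the standard device of nilpotent amplitudes \cite{BG,RS}.  Fix a
generic resonance, take commuting symbols with \(\epsilon_j^2=0\), and put
\[
 \be_A=\prod_{j\in A}\epsilon_j\,e^{\ii(k_jx-\omega_jt)}.
\]
Let \(\av{\cdot}\) denote the coefficient of \(\be_{\{1,\dots,N\}}\).  It
plays the role of the integral and annihilates \(x\)-derivatives.  A
\emph{field} is a sum \(f=\sum f_A\be_A\) over nonempty proper subsets, with
\(f_A\in\mathbb C\).  Identities between fields are understood modulo
\(\be_{\{1,\dots,N\}}\), which is killed by differentiation and by
multiplication with any field.  The operator \(\sD=-\ii\partial_x\) is
invertible on fields.  Let \(\sP_\pm\) project onto the terms with
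\(\pm k_A>0\), and call their ranges the positive and negative fields.  All
Taylor expansions terminate in this algebra.

The action
\[
 \cS=\av{\xi\eta_t}-\tfrac12\av{\xi G(\eta)\xi+\eta^2}
\]
is a polynomial, and each of its monomials is indexed by a partition of
\(\{1,\dots,N\}\).  Fix the singleton components at the linear waves
\(\eta_{\{j\}}=1\), \(\xi_{\{j\}}=-\ii\omega_j/|k_j|\).  The components with
\(|A|=N-1\) then drop out.  For \(2\le|A|\le N-2\), stationarity in
\((\eta_{A^c},\xi_{A^c})\) determines \((\eta_A,\xi_A)\) from the components
of smaller sets, because \(\omega_A^2\ne|k_A|\).  Hence there is a unique
critical point.  The \emph{tree amplitude} \(M_N\) is the critical value.

Consider a substitution that adds to each component indexed by \(A\) a
polynomial in components indexed by proper subsets of \(A\).  It is
invertible and fixes the singletons, so it does not change \(M_N\).  We call
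such substitutions triangular.

\begin{lemma}[Identification of the coefficient]
\label{lem:identification}
At a generic point of \(\mathcal R\),
\[
 \WE=-\tfrac18(p_1p_2p_3q_1q_2q_3)^{1/4}M_6.
\]
\end{lemma}

\begin{proof}
A Poisson bracket joins two kernels along one leg.  In the algebra above this
is the canonical bracket in which \(\eta_A\) is conjugate to \(\xi_{A^c}\).
The cubic and quartic Lie transforms therefore act as triangular
substitutions.  They preserve \(\av{\xi\eta_t}\), since this function
generates time translation, and every monomial indexed by a partition has
total frequency zero.  We may thus compute \(M_6\) from the normal form.

The normal form has no cubic terms, so the components with \(|A|=2\) vanish
at the critical point.  A quartic monomial containing three of the linear
waves, indexed by \(A\), has mismatch \(\omega_A\pm|k_A|^{1/2}\ne0\) and has
been removed.  Hence the components with \(|A|=3\) vanish as well.  Only the
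partition into singletons now contributes to \(\cS\).  By
\eqref{eq:normal-variable}, a wave of unit elevation has normal amplitude
\(\sqrt2\,|k|^{-1/4}\).  The \(3!\,3!\) assignments of legs cancel the
prefactor in \eqref{eq:W6-definition}, and
\(M_6=-8\WE\prod_j|k_j|^{-1/4}\).
\end{proof}

Eliminating \(\xi=G(\eta)^{-1}\eta_t\), we may also compute \(M_N\) from
\begin{equation}
 \cS=\tfrac12\av{\eta_tG(\eta)^{-1}\eta_t}-\tfrac12\av{\eta^2}.
 \label{eq:Lagrangian}
\end{equation}

\section{One potential for both energies}
\label{sec:potential}

In this section and the next, \(\delta\) denotes a variation.

\subsection{Harmonic moments}

For fields \(f\) and \(\theta\in\mathbb R\), put \(z=x+\ii\theta f(x)\).
Every element \(g\) of the algebra obeys the substitution rule
\begin{equation}
 \av{g(z)z_x}=\av g,
 \label{eq:substitution}
\end{equation}
because \(\partial_\theta[g(z)z_x]=\partial_x[\ii fg(z)]\).  Define the
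complex Burgers flow \(\cE_\theta\) by \((\cE_\theta f)(z)=f(x)\).  Then
\(\cE_\theta\cE_{\theta'}=\cE_{\theta+\theta'}\).  Varying the definition of
\(g=\cE_\theta f\) gives
\begin{equation}
 \delta f=(\delta g)(z)\,z_x,\qquad
 \sD^{-1}\delta f=(\sD^{-1}\delta g)(z).
 \label{eq:variation}
\end{equation}
Since \(\be_{A^c}(z)=\be_{A^c}e^{\theta k_Af}\), the substitution rule and two
integrations by parts give
\begin{equation}
 (\cE_\theta f)_A=\av{f\,\be_{A^c}(z)z_x}
 =\frac{\av{\be_{A^c}e^{\theta k_Af}}}{\theta k_A}
 =\sum_{\pi}(\theta k_A)^{|\pi|-1}\prod_{A'\in\pi}f_{A'},
 \label{eq:flow}
\end{equation}
where \(\pi\) runs over the partitions of \(A\).  Thus \(\cE_\theta\) is
triangular, and it preserves both the positive and the negative fields.  Set
\begin{equation}
 \eta^\pm=\cE_{\pm1}\eta,\qquad
 \tau=\sP_+\eta^+,\qquad \bar\tau=\sP_-\eta^-.
 \label{eq:moments}
\end{equation}
The components of \(\tau\) and \(\bar\tau\) are the harmonic moments of the
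fluid domain.  The bar is only a label.  The map
\(\eta\mapsto\tau+\bar\tau\) is triangular, so the moments are coordinates.

\subsection{The potential}

\begin{lemma}[Both energies from one potential]
\label{lem:potential}
There is a polynomial \(\cK(\tau,\bar\tau)\), with \(\cK(0)=0\), such that
\begin{equation}
 \delta\cK=\av{\eta^+|\sD|^{-1}\delta\tau}
          +\av{\eta^-|\sD|^{-1}\delta\bar\tau}.
 \label{eq:dK}
\end{equation}
It satisfies
\begin{equation}
 \boxed{\ \tfrac12\av{\eta_tG(\eta)^{-1}\eta_t}
   =\partial_\tau\partial_{\bar\tau}\cK\,[\tau_t,\bar\tau_t],
 \qquad
 \tfrac12\av{\eta^2}=\partial_\tau\cK\,[\sD\tau].\ }
 \label{eq:energies}
\end{equation}
\end{lemma}

\begin{proof}
The exterior derivatives of the two one-forms on the right of \eqref{eq:dK}
are
\[
 \av{\delta_1\eta^+\sD^{-1}\delta_2\eta^+}
 \qquad\text{and}\qquad
 -\av{\delta_1\eta^-\sD^{-1}\delta_2\eta^-}.
\]
By \eqref{eq:substitution} and \eqref{eq:variation}, both brackets equal
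\(\av{\delta_1\eta\,\sD^{-1}\delta_2\eta}\).  The sum is therefore closed,
and \(\cK\) exists.  Next,
\[
 \partial_\tau\cK\,[\sD\tau]=\av{\eta^+\sP_+\eta^+}
 =\tfrac12\av{(\eta^+)^2}=\tfrac12\av{\eta^2(1+\ii\eta_x)}
 =\tfrac12\av{\eta^2}.
\]

For the kinetic energy put \(z^\pm=x\pm\ii\eta\).  The expansion of
\(G(\eta)\) is defined by its action on traces of the harmonic functions
\(e^{\ii kx+|k|y}\) \cite{CS1993}.  Explicitly, every field can be written
uniquely as \(\xi=\phi_+(z^-)+\phi_-(z^+)\), with \(\phi_+\) positive and
\(\phi_-\) negative, and
\[
 G(\eta)\xi=\delta'\eta+\delta''\eta,\qquad
 \delta'\eta=(|\sD|\phi_+)(z^-)\,z^-_x,\quad
 \delta''\eta=(|\sD|\phi_-)(z^+)\,z^+_x.
\]
Regard the two summands as variations of \(\eta\).  By
\eqref{eq:variation}, \(\delta'\eta^-=|\sD|\phi_+\) and
\(\delta''\eta^+=|\sD|\phi_-\).  Hence \(\delta'\bar\tau=0\) and
\(\delta''\tau=0\).  If \(G(\eta)\xi=\eta_t\), it follows that \(\delta'\) is
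the variation \((\tau_t,0)\) and \(\delta''\) is \((0,\bar\tau_t)\).
Differentiating the second term of \eqref{eq:dK} gives
\[
 \partial_\tau\partial_{\bar\tau}\cK\,[\tau_t,\bar\tau_t]
 =\av{\delta'\eta^-|\sD|^{-1}\bar\tau_t}
 =\av{\phi_+\eta^-_t}=\av{\phi_+(z^-)\eta_t}.
\]
Differentiating the first term shows that the same quantity equals
\(\av{\phi_-(z^+)\eta_t}\).  The average of the two expressions is
\(\frac12\av{\xi\eta_t}\).
\end{proof}

Now introduce
\begin{equation}
 \zeta=\cE_{-2}\tau,\qquad \bar\zeta=\cE_2\bar\tau.
 \label{eq:zeta}
\end{equation}
This triangular substitution does not mix the two families and commutes with
translations.  Hence \eqref{eq:energies} keeps its form in
\((\zeta,\bar\zeta)\).

Consider a partition with \(n\) blocks of positive wavenumbers
\(p_1,\dots,p_n\) and \(m\) blocks of negative wavenumbers
\(-q_1,\dots,-q_m\).  Write the coefficient of its monomial in
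\(\cK(\zeta,\bar\zeta)\) as \(2^{n+m-2}\kappa_{n,m}(p;q)\).  It depends only
on these wavenumbers, because the construction of \(\cK\) uses only products
and Fourier multipliers in \(x\).  Let \(\sk=\sum p_i\), and let \(\Omega\)
be the total frequency of the positive blocks.  By \eqref{eq:energies}, the
coefficient of the same monomial in \eqref{eq:Lagrangian} is
\begin{equation}
 \boxed{\ 2^{n+m-2}\,(\Omega^2-\sk)\,\kappa_{n,m}(p;q).\ }
 \label{eq:vertex}
\end{equation}
Reflection in \(x\) exchanges the two families, so
\(\kappa_{n,m}(p;q)=\kappa_{m,n}(q;p)\).

\section{Three-minus amplitudes at every multiplicity}
\label{sec:three}

\subsection{Interaction kernels}

For a list \(p\) of \(n\ge2\) positive numbers with sum \(\sk\), put
\begin{equation}
 \sh(q;p)=\sum_{A\subseteq\{1,\dots,n\}}(-1)^{|A|}(q-p_A)_+^{n-1}.
 \label{eq:h}
\end{equation}
This is the hydrotope function of \cite{Hydrotope}.  By inclusion and
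exclusion, it is \((n-1)!\) times the convolution of the indicator functions
of the intervals \([0,p_i]\).  It is therefore positive for \(0<q<\sk\) and
invariant under \(q\mapsto\sk-q\).  For \(n=2\) and \(0<q<\sk\) it equals
\(\min(p_1,p_2,q,\sk-q)\).

\begin{lemma}[Kernels with at most three negative legs]
\label{lem:kernels}
We have \(\kappa_{1,1}=1/\sk\).  For \(n\ge2\),
\[
 \kappa_{n,1}=\kappa_{1,n}=0,\qquad \kappa_{n,2}=-\sh(q_1;p),
\]
and
\begin{equation}
 \boxed{\ \kappa_{n,3}
 =\sum p_{A_0}^{|A_0|-2}\Bigl(\sum_{i\in A_0}p_i^2\Bigr)
   \prod_{\alpha=1}^3(p_{A_\alpha}-q_\alpha)^{|A_\alpha|}
 -\sum_{\alpha=1}^3(\sk-q_\alpha)\,\sh(q_\alpha;p).\ }
 \label{eq:kappa3}
\end{equation}
The first sum runs over decompositions
\(\{1,\dots,n\}=A_0\sqcup A_1\sqcup A_2\sqcup A_3\) with
\(p_{A_\alpha}<q_\alpha\) for \(\alpha=1,2,3\).  The sets \(A_1,A_2,A_3\) may
be empty; \(A_0\) is automatically nonempty.
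\end{lemma}

\begin{proof}
Take the blocks to be singletons.  Let \(\zeta\) be the sum of the \(n\)
positive basis elements, and denote the \(m\) negative ones by
\(\bar\be_\alpha\).  Let \(\delta_\alpha\) be the derivative with respect to
\(\bar\tau\) in the direction \(\bar\be_\alpha\), at fixed \(\tau\).  We
first compute \(\widetilde K_m=\delta_1\cdots\delta_m\cK\) at
\(\bar\tau=0\).  By \eqref{eq:dK},
\[
 \widetilde K_m
 =\av{(\delta_1\cdots\delta_{m-1}\eta^-)\,|\sD|^{-1}\bar\be_m}.
\]
At \(\bar\tau=0\) the solution of \eqref{eq:moments} is \(\eta^-=\zeta\),
\(\eta^+=\cE_2\zeta=\tau\).  Thus
\(\widetilde K_1=\av{\zeta\bar\be_1}/q_1\), which is \(1/\sk\) for \(n=1\)
and zero otherwise.

Put \(Z=x+2\ii\zeta\) and \(Tg=g(Z)Z_x\).  Both \(T\) and \(T^{-1}\)
preserve positive fields.  The field \(y_\alpha=\delta_\alpha\eta^+\) is
negative, since \(\tau\) is fixed.  By \eqref{eq:variation},
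\(Ty_\alpha=\delta_\alpha\eta^-\), which is \(\bar\be_\alpha\) plus a
positive field.  Hence \(y_\alpha=\sP_-T^{-1}\bar\be_\alpha\).  The
substitution rule gives
\(\av{g\,T^{-1}\bar\be_\alpha}=\av{g(Z)\bar\be_\alpha}\).  Letting \(g\) run
through the basis, we obtain
\begin{equation}
 T^{-1}\bar\be_\alpha=\sum_{A\subseteq\{1,\dots,n\}}
  \bigl(2(p_A-q_\alpha)\bigr)^{|A|}\,\bar\be_\alpha\be_A,
 \label{eq:y}
\end{equation}
and \(y_\alpha\) is the part of this sum with \(p_A<q_\alpha\).

For \(m=2\) we have \(p_{A^c}-q_2=q_1-p_A\), so
\[
 \widetilde K_2=-\av{Ty_1\,\sD^{-1}\bar\be_2}
 =-\av{y_1\,\sD^{-1}T^{-1}\bar\be_2}=-2^n\sh(q_1;p).
\]

For \(m=3\), apply \(\delta_2\) to the identity
\(\sD^{-1}\delta_1\eta^-=(\sD^{-1}\delta_1\eta^+)(x+2\ii\eta^-)\).  This
gives
\[
 \sD^{-1}\delta_1\delta_2\eta^-
 =(\sD^{-1}\delta_1\delta_2\eta^+)(Z)-2\,y_1(Z)y_2(Z)Z_x.
\]
Multiply by \(Ty_3\) and apply \(\av{\cdot}\).  The field
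\(\delta_1\delta_2\eta^-\) is positive, so on the left only the term
\(\bar\be_3\) of \(Ty_3\) contributes, and we get \(\widetilde K_3\).  The
first term on the right becomes
\(\av{y_3\sD^{-1}\delta_1\delta_2\eta^+}\), which vanishes because both
factors are negative.  Therefore
\begin{equation}
 \widetilde K_3=-2\av{(y_1y_2y_3)(Z)\,Z_x^2}.
 \label{eq:third}
\end{equation}
The term of \(y_1y_2y_3\) indexed by \((A_1,A_2,A_3)\) has wavenumber
\(-p_{A_0}\).  Evaluation at \(Z\) multiplies it by \(e^{2p_{A_0}\zeta}\),
and \(Z_x=1-2\sD\zeta\).  With \(l=|A_0|\), the coefficient of \(\be_{A_0}\)
in \(e^{2p_{A_0}\zeta}(1-2\sD\zeta)^2\) is
\[
 2^l\Bigl[p_{A_0}^l-2p_{A_0}^l
 +p_{A_0}^{l-2}\Bigl(p_{A_0}^2-\sum_{i\in A_0}p_i^2\Bigr)\Bigr]
 =-2^lp_{A_0}^{l-2}\sum_{i\in A_0}p_i^2.
\]
Hence \(\widetilde K_3\) is \(2^{n+1}\) times the first sum in
\eqref{eq:kappa3}.

It remains to substitute \(\bar\tau=\cE_{-2}\bar\zeta\).  By
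\eqref{eq:flow}, this merges \(l\) negative legs of total wavenumber \(-q\)
with weight \((2q)^{l-1}\).  Merging all of them contributes nothing, since
\(\widetilde K_1=0\) for \(n\ge2\).  For \(m=3\), merging the two legs other
than \(\alpha\) contributes \(-2^{n+1}(\sk-q_\alpha)\sh(q_\alpha;p)\).
\end{proof}

\subsection{Summation of the trees}

\begin{theorem}[Tree rules in every sector]
\label{thm:trees}
At a generic resonance, \(2^{2-N}M_N\) is the sum over trees with \(N\)
labelled leaves in which every vertex has at least two positive and two
negative legs.  A vertex has weight \((\Omega^2-\sk)\kappa_{n,m}\), and an
internal edge carrying \((k,\omega)\) has weight \(|k|/(|k|-\omega^2)\).  If
\(m\) of the external wavenumbers are negative, each tree has at most
\(m-1\) vertices.
\end{theorem}

\begin{proof}
By \eqref{eq:vertex}, the quadratic terms of \(\cS\) have coefficients
\((\omega_A^2-|k_A|)/|k_A|\).  The stationarity equations therefore express
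each component as the sum over rooted trees with leaf set \(A\), with the
stated weight on every internal edge and on the root edge.  Substitute these
sums into \(\cS\).  A tree with \(V\) vertices arises \(V\) times from the
terms of degree at least three, and \(V-1\) times, with the opposite sign,
from the quadratic terms.  Its powers of two multiply to \(2^{N-2}\).
Lemma~\ref{lem:kernels} removes the vertices with only one leg of some sign.
Finally, an internal edge is negative at exactly one of its ends.  Counting
negative legs gives \(m+V-1\ge2V\).
\end{proof}

From now on write the legs as \((p_i,u_i)\), \(1\le i\le n\), and
\((-q_\alpha,-v_\alpha)\), \(1\le\alpha\le m\), where \(p_i=u_i^2\),
\(q_\alpha=v_\alpha^2\), and the frequencies may have either sign.  For
\(m=2\) there is one vertex, with \(\Omega^2-\sk=2v_1v_2\).  We recover the
known formula \cite{Hydrotope,Cao}
\begin{equation}
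 M_{n+2}=-2^{n+1}v_1v_2\,\sh(q_1;p),
 \label{eq:two-minus}
\end{equation}
up to the overall phase conventions of those papers.

\begin{theorem}[All three-minus amplitudes]
\label{thm:three-minus}
For every \(n\ge2\), at every generic resonance with \(m=3\),
\begin{equation}
\boxed{
\begin{aligned}
 \frac{M_{n+3}}{2^{n+2}}={}&e_2(v)\,\kappa_{n,3}(p;q)\\
 &-\sum_{\alpha=1}^3\sum_A
 \frac{v_{\alpha'}v_{\alpha''}\,(u_A^2-p_A)\,r}{(u_A-v_\alpha)^2-r}\,
 \sh\bigl(q_\alpha;(p_i)_{i\in A}\bigr)\,
 \sh\bigl(q_{\alpha'};r,(p_i)_{i\notin A}\bigr).
\end{aligned}}
\label{eq:three-minus}
\end{equation}
Here \(\{\alpha,\alpha',\alpha''\}=\{1,2,3\}\), \(r=p_A-q_\alpha\), and \(A\)
runs over subsets of \(\{1,\dots,n\}\) with \(2\le|A|\le n-1\) and \(r>0\).
\end{theorem}

\begin{proof}
The tree with one vertex has \(\Omega^2-\sk=2e_2(v)\).  In a tree with two
vertices, each vertex has exactly two negative legs.  One vertex carries a
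set \(A\) of at least two positive legs, one external negative leg
\(\alpha\), and the internal leg with wavenumber \(-r<0\).  Its weight is
\(-(u_A^2-p_A)\sh(q_\alpha;(p_i)_{i\in A})\).  The other carries
\(\alpha',\alpha''\), the internal leg with wavenumber \(r\), and the
remaining positive legs, of which there must be at least one.  Its weight is
\(-2v_{\alpha'}v_{\alpha''}\sh(q_{\alpha'};r,(p_i)_{i\notin A})\).  The edge
has weight \(r/(r-(u_A-v_\alpha)^2)\).
\end{proof}

\section{Sign and cancellation locus of the Euler coefficient}
\label{sec:sign}

\subsection{The six-wave kernel}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
For \(\{i,j,\ell\}=\{1,2,3\}\) put \(r_{\ell\alpha}=p_i+p_j-q_\alpha\).  Then
\[
 (u_i+u_j-v_\alpha)^2-r_{\ell\alpha}=2(u_i-v_\alpha)(u_j-v_\alpha)\ne0
\]
by \eqref{eq:interlacing}.  Sets of two legs, and sets of three legs of one
sign, always satisfy the genericity conditions.  Genericity can therefore
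fail only if \(r_{\ell\alpha}=0\) or
\(r_{\ell\alpha}=-(u_i+u_j-v_\alpha)^2\).  Neither happens for
\(\rho\le\sqrt2\), where every \(r_{\ell\alpha}\) is positive.  Being
polynomial conditions, they hold at only finitely many points of each shift
line.

Lemma~\ref{lem:identification} and Theorem~\ref{thm:three-minus} give
\(\WE=-4(p_1p_2p_3q_1q_2q_3)^{1/4}\cN\), where
\begin{equation}
\begin{gathered}
 \cN=e_2(v)\kappa_{3,3}-\sum_{\ell,\alpha}
 \frac{u_iu_jv_{\alpha'}v_{\alpha''}}{(u_i-v_\alpha)(u_j-v_\alpha)}\,
 m_{\ell\alpha},\\
 m_{\ell\alpha}=(r_{\ell\alpha})_+
 \min(p_i,p_j,q_\alpha,r_{\ell\alpha})
 \min(q_{\alpha'},q_{\alpha''},p_\ell,r_{\ell\alpha}).
\end{gathered}
\label{eq:nine}
\end{equation}
The tree rules are invariant under reversal of all \((k_j,\omega_j)\), so
\(\cN\) is unchanged when the triples are exchanged.  It is homogeneous of
degree eight in the frequencies.  We may thus assume \eqref{eq:interlacing}
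and \(v_1=1\).  Appendix~\ref{app:reduction} sums \eqref{eq:nine} in that
case and finds \((\rho-1)\cN=\cF\).
\end{proof}

\subsection{Monotonicity along shift lines}

\begin{lemma}[Radial monotonicity]
\label{lem:radial}
Let \(\cG=\cF/(w\rho)\).  Then \(\cG=4\) at \(\rho=1\), and
\(\mathrm d\cG/\mathrm d\rho\le-6\) along every ray of nonnegative solutions
of \eqref{eq:cone}, including the rays with \(\delta=0\).
\end{lemma}

\begin{proof}
Add and subtract \(12w\rho^2\) in \eqref{eq:F}, and use \(w=s+\delta\).  The
result is
\begin{equation}
\begin{aligned}
 \cG={}&\Bigl(U+\frac{2\rho\delta}w\Bigr)-\frac\delta wV
 -\rho\sum_j\Bigl[6-\psi(t_j)\Bigl(1-\frac{\beta_j}\rho\Bigr)
   \Bigl(2-\frac{\beta_j}\rho\Bigr)\Bigr]\\
 &-\frac{(\rho-1)e_2}{w\rho}\sum_j\bigl[1-(1-t_j)_+^3\bigr],
\end{aligned}
\label{eq:G}
\end{equation}
where
\begin{align*}
 U={}&\rho\Bigl(\frac1s+11-9s-11s^2\Bigr)-\frac1s+7s+4s^2
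      +\frac{3s^2-1}\rho,\\
 V={}&\rho(s-1)\Bigl(4s-\frac1s\Bigr)
      +\Bigl[9s^2+5s+3-\frac1s-\frac{8s^2+2s}\rho\Bigr]\\
     &+\delta\Bigl[\rho(2+6s)+13s-1-\frac{12s+2}\rho\Bigr]
      +\delta^2\Bigl[6-\frac4\rho\Bigr].
\end{align*}
At \(\rho=1\) only \(U=4\) remains.

Along a ray, the quantities \(\rho\), \(s\), \(\delta\), \(t_j\),
\(\beta_j/\rho\), and
\[
 \frac\delta w=\frac{\sigma_1}{1+\sigma_1}\,\frac{\sigma_2}{1+\sigma_2},
 \qquad
 \frac{(\rho-1)e_2}{w\rho}
 =\frac{\rho-1}{1+\sigma_1}+\frac{\rho-1}{1+\sigma_2}+\frac{\rho-1}\rho
\]
are nonnegative and nondecreasing.  The three square brackets in \(V\) equal
\(6,6,2\) at \(\rho=s=1\), and are nondecreasing in \(\rho\ge1\) and in
\(s\ge1\).  The function \(\psi\) is positive, \(C^1\), and decreasing from
\(\psi(0)=3\), and \(\beta_j<\rho\).  Hence each of the three subtracted
terms in \eqref{eq:G} is a product of nonnegative nondecreasing factors.

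For the first term, let a dot denote \(\theta\,\mathrm d/\mathrm d\theta\)
along the ray.  Then \(\dot\rho=\rho-1\), \(\dot s=s-1\), and
\[
 (\delta/w)^{\textstyle\cdot}\le2\delta/w\le\min(2,\,s-1).
\]
For \(\rho,s\ge1\) we have \(U_\rho\le-8\) and
\[
 U_s=-\rho\,(s^{-2}+9+22s)+s^{-2}+7+8s+6s/\rho\le-10\rho.
\]
Consequently
\[
 \dot\cG\le(-8+2)(\rho-1)+(-10+2)\rho(s-1)\le-6\dot\rho.\qedhere
\]
\end{proof}

\subsection{Estimates at fixed bandwidth}

Regard \(\cF\) as a function on \eqref{eq:domain}.  For \(\rho\le\sqrt2\) we
have \(t_j\le\rho^2-1\le1\), so \(\cF\) is a polynomial there.  On the face
\(\delta=0\) we have \(\{\beta_1,\beta_2\}=\{0,\rho-s\}\).  With
\(r=1+s^2-\rho^2\), this gives
\begin{equation}
\begin{aligned}
 \cF(\rho,s,0)={}&4\rho^2s-(9\rho^2-7\rho)s^2-(11\rho^2-4\rho-3)s^3\\
 &+(\rho s^2+s^3)(1+r+r^2)+(\rho-1)(\rho+s+\rho s)r^3.
\end{aligned}
\label{eq:face}
\end{equation}
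At \(s=1\) and \(s=\rho\) this is \(f_-(\rho)\) and \(f_+(\rho)\),
respectively.  By Lemma~\ref{lem:radial}, each has at most one root in
\((1,\sqrt2)\).  The values
\[
\begin{aligned}
 f_-(1.128)&=0.013\ldots,& f_-(1.129)&=-0.021\ldots,\\
 f_+(1.152)&=0.004\ldots,& f_+(1.153)&=-0.039\ldots
\end{aligned}
\]
locate \(\rho_-\) and \(\rho_+\).

\begin{lemma}[Transverse estimates]
\label{lem:transverse}
On \eqref{eq:domain},
\begin{enumerate}[label=\textup{(\alph*)}]
\item \(\partial_s^2\cF(\rho,s,0)\ge32\) for \(\rho\le1.16\);
\item \(\partial_s\cF(\rho_-,1,0)\ge2\);
\item \(\partial_\delta\cF\le0\) for \(\rho\le1.16\), and
      \(\partial_\delta\cF\ge-151\) for \(\rho\le1.13\).
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first line of \eqref{eq:face} has second derivative at least
\(-8-43s\ge-51s\).  Since \(r\ge0.65\), the function \(1+r+r^2\) and its
first two \(s\)-derivatives are at least \(2\), \(4.6s\), and \(12.6\).  The
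function \(\rho s^2+s^3\) and its first two derivatives are at least \(2s\),
\(5\), and \(6s\).  Their product therefore has second derivative at least
\(12s+46s+25s=83s\).  The last term of \eqref{eq:face} is convex, as a
product of nonnegative, nondecreasing, convex functions.

(b) At \(s=1\) the derivative is the sum of
\[
 -47\rho^2+26\rho+9,\quad
 (2\rho+3)(1+r+r^2)+2(\rho+1)(1+2r),\quad
 6(\rho-1)(2\rho+1)r^2,
\]
and \((\rho^2-1)r^3\).  For \(1.128\le\rho\le1.129\) we have \(r\ge0.725\),
and the three displayed terms are at least \(-21.56\), \(22.25\), and
\(1.31\).

(c) Put \(r(\beta)=1-2\rho\beta+\beta^2\) and
\(F(\beta)=(1+r+r^2)(\rho-\beta)(2\rho-\beta)\).  Then
\(\cF=\cF_0+f(\beta_1)+f(\beta_2)\), where \(f=wF-(\rho-1)e_2(1-r^3)\).  At
fixed \(\rho,s\), the sum \(\beta_1+\beta_2\) is constant,
\(\beta_1\beta_2=\delta\), and \(\partial_\delta w=\partial_\delta e_2=1\).
The motion of the \(\beta_j\) contributes
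\(-[f'(\beta_2)-f'(\beta_1)]/(\beta_2-\beta_1)\).  So, for some
\(\beta_*\in[0,\rho-1]\),
\begin{equation}
 \partial_\delta\cF=\partial_\delta\cF_0
 +\sum_j\bigl[F(\beta_j)-(\rho-1)(1-r(\beta_j)^3)\bigr]-f''(\beta_*).
 \label{eq:delta-derivative}
\end{equation}
On \([0,\rho-1]\) the functions \(r\), \(\rho-\beta\), and \(2\rho-\beta\)
are positive, and their successive derivatives alternate in sign.  Sums and
products inherit this property.  Thus \(F\le F(0)=6\rho^2\), and
\[
 0\le f''(\beta_*)\le f''(0)
 =w(6+48\rho^2+16\rho^4)+(\rho-1)e_2(6+24\rho^2).
\]
Also \(F\ge2\), so the sum in \eqref{eq:delta-derivative} lies in
\([0,12\rho^2]\).

In \(\partial_\delta\cF_0+12\rho^2\) the coefficients of \(\rho\) and
\(\rho^2\) are negative.  Replacing \(\rho\) by \(1\) gives
\[
 \partial_\delta\cF\le10-s-9s^2+2\delta(1-7s)-6\delta^2\le0.
\]
If \(\rho\le1.13\), then \(\delta<0.0011\), \(w<1.14\), and
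\((\rho-1)e_2<0.47\).  Termwise bounds in \eqref{eq:F0} give
\(\partial_\delta\cF_0\ge-29.2-8.1+12-0.1>-26\), while
\(f''(0)<1.14\cdot94+0.47\cdot37<125\).
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)} and \textup{(iii)}]
By \eqref{eq:main}, \(\WE\) is a negative multiple of \(\cG\).
Lemma~\ref{lem:radial} gives one simple zero \(\rho_*\) on each ray, with the
stated signs on either side.

Let \(\delta>0\) and \(g=s-1\).  At \(\rho=\rho_-\), condition
\eqref{eq:domain} gives \(g^2\ge4\delta\) and
\(g\ge8\delta/(\rho_--1)>61\delta\).  By Lemma~\ref{lem:transverse},
\[
 \cF(\rho_-,s,\delta)\ge2g+16g^2-151\delta\ge(122+64-151)\delta>0.
\]
Hence \(\rho_*>\rho_-\).  At \(\rho=\rho_+\), the convex function
\(s\mapsto\cF(\rho_+,s,0)\) equals \(f_-(\rho_+)<0\) at \(s=1\) and vanishes
at \(s=\rho_+\).  Since \(\delta>0\) forces \(s<\rho_+\), we get
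\(\cF(\rho_+,s,\delta)\le\cF(\rho_+,s,0)<0\).  Hence \(\rho_*<\rho_+\).

All zeros therefore lie in the region where \(\cF\) is a polynomial.  They
are simple along rays, so they form an analytic hypersurface.  The zero
\(\rho_*\) depends continuously on the ray, up to and including
\(\delta=0\).  Up to ordering, the rays with \(\delta>0\) form a connected
set.  Its closure contains the rays \(s=1\) and \(s=\rho\), on which
\(\rho_*=\rho_-\) and \(\rho_*=\rho_+\).  Thus every intermediate value is
attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:narrow}]
Put \(l=\rho-1\) and \(g=s-1\in[0,l]\).  Expansion of the polynomial \(\cF\)
gives \(\cF=4-27l+15g+O(l^2)\).  Moreover,
\((p_1p_2p_3q_1q_2q_3)^{1/4}=k_{\min}^{3/2}(1+g+l+O(l^2))\) and
\(\mu L=k_{\min}l(2+l)\).  So \eqref{eq:main} becomes
\[
 \tfrac14\mu L\,\WE=-k_{\min}^{13/2}\bigl[8+38(g+l)-80l+O(l^2)\bigr],
\]
with an absolute implied constant.  Now insert \(k_{\min}=1+\mu z_-\),
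\(l=\mu L/2+O_R(\mu^2)\), and \(g+l=\mu(S-3z_-)/2+O_R(\mu^2)\).
\end{proof}

\section{Zakharov--Schulman condition for the Euler system}
\label{sec:ZS}

Let \(I=I_2+I_3+\cdots\) be a translation-invariant formal functional with
\(I_2=\int\varphi(k)|b(k)|^2\dd k\).  We call \(I\) a \emph{regular conserved
quantity} if, at almost every generic resonance of five or six legs, its
kernels are finite at the wavenumbers \(k_A\), and \(\{I,H\}=0\) holds there
coefficient by coefficient.  The following criterion is due to Zakharov and
Schulman \cite{ZS1988}.  We include a proof in the present setting.

\begin{criterion}
At each of these resonances,
\begin{equation}
 M_N\sum_{j=1}^N\sgn(\omega_j)\,\varphi\bigl(\sgn(\omega_j)k_j\bigr)=0.
 \label{eq:ZS}
\end{equation}
\end{criterion}

\begin{proof}
As in Lemma~\ref{lem:identification}, \(I\) commutes with
\(\av{\xi\eta_t}\), so \(\{I,\cS\}=0\).  The singleton \(\{j\}\) carries two
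normal variables: \(b_j\), of frequency \(\omega_j\), and \(b_j'\), of
frequency \(-\omega_j\).  Their conjugates are carried by \(\{j\}^c\) and are
free at the critical point.  Choose the conjugate of \(b_j'\) so that
\(\partial\cS/\partial b_j'=0\).  This is possible because its coefficient in
that derivative is a nonzero multiple of \(\omega_j\).  All derivatives of
\(\cS\) now vanish except the \(\partial\cS/\partial b_j\).  Since \(\cS\) is
linear in the variables whose index set contains \(j\), we have
\(b_j\,\partial\cS/\partial b_j=M_N\).  The conjugate of \(b_j\) enters \(I\)
only through \(I_2\), with coefficient \(\varphi(\sgn(\omega_j)k_j)b_j\).
Thus \(\{I,\cS\}\) is \(\pm\ii\) times the left side of \eqref{eq:ZS}.
\end{proof}

\begin{theorem}[Euler quadratic leading symbols]
\label{thm:symbols}
Let \(\varphi\) be locally integrable on \(\mathbb R\setminus\{0\}\).
\begin{enumerate}[label=\textup{(\roman*)}]
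\item If \eqref{eq:ZS} holds at almost every point of \(\mathcal R\) with
all wavenumbers in an open interval \(J\subset(0,\infty)\), then
\(\varphi\in\operatorname{span}\{1,\sqrt k,k\}\) almost everywhere on \(J\).
\item If \(\varphi\) is the symbol of a regular conserved quantity, then
\(\varphi\in\operatorname{span}\{|k|^{1/2},k\}\) almost everywhere on
\(\mathbb R\).
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Put \(f(u)=\varphi(u^2)\).  By Theorem~\ref{thm:main},
\(\sum f(u_i)=\sum f(v_\alpha)\) almost everywhere.  We conclude as for
classical collision invariants.  Condition \eqref{eq:resonance} says that
\(v\) is a rotation of \(u\) about the axis \((1,1,1)\).  Differentiating in
the angle gives the distributional identity
\[
 (u_2-u_3)f'(u_1)+(u_3-u_1)f'(u_2)+(u_1-u_2)f'(u_3)=0.
\]
Applying \(\partial_{u_1}^2\partial_{u_2}\) yields \(f'''=0\).

(ii) Extend \(f\) by \(f(u)=-\varphi(-u^2)\) for \(u<0\).  By (i) and
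reflection, \(f\) agrees on the two half-lines with polynomials \(g_\pm\) of
degree at most two.  The five-wave amplitude \eqref{eq:two-minus} is nonzero.
Hence \(\sum f(u_i)=\sum f(v_\alpha)\) on almost every five-wave resonance,
and by continuity on all those with nonzero frequencies.  The resonances
\(u=\theta(1,1,4)\), \(v=\theta(3,3)\), with \(\theta\ne0\), give
\(g_\pm(0)=0\).  The resonances \(u=\theta(-1,3,4)\), \(v=\theta(1,5)\), with
\(\theta>0\), then give \(g_-(-\theta)=g_+(-\theta)\).  So
\(f(u)=c_1u+c_2u^2\) on \(\mathbb R\), that is,
\(\varphi(k)=c_1|k|^{1/2}+c_2k\).
\end{proof}

\section{The Dysthe coefficient without compact patches}
\label{sec:Dysthe}

The Hamiltonian Dysthe family of \cite{SY} is
\[
 \ii u_t+au_{xx}-\ii\gamma u_{xxx}-B|u|^2u+\ii c|u|^2u_x
 +d\,u|\sD|(|u|^2)+e|u|^4u=0,\qquad a\ne0.
\]
In this section \(p,q\) are real triples resonant for \(ak^2+\gamma k^3\),
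with common sum \(S\) and spectral diameter \(L=k_{\max}-k_{\min}\).  For
\(\gamma\ne0\) put
\[
 k_*=S+\frac{2a}{3\gamma},\qquad X_\ell=k_*-p_\ell,\qquad
 Y_\alpha=k_*-q_\alpha,\qquad B_0=B-\frac{ac}{3\gamma}.
\]
We use two facts from \cite[Section~6.2]{SY}.  The first is that
\(\prod(z-p_\ell)-\prod(z-q_\alpha)=\Lambda(z-k_*)\), where
\(\Lambda=e_2(p)-e_2(q)\).  The second is their nine-channel formula, which
in these variables reads
\begin{equation}
 W_6=-\frac4{3\gamma\Lambda}
 \Bigl[\Bigl(B_0+\frac c2X_\ell-\frac d2R^{(1)}\Bigr)
       \Bigl(B_0+\frac c2Y_\alpha-\frac d2R^{(2)}\Bigr)\Bigr]_9-12e.
 \label{eq:Dysthe-nine}
\end{equation}
Here \([f]_9=\sum_{\ell,\alpha}(X_\ell^{-1}-Y_\alpha^{-1})f_{\ell\alpha}\),
and
\[
 R^{(1)}_{\ell\alpha}=\sum_{i\ne\ell}|q_\alpha-p_i|,\qquad
 R^{(2)}_{\ell\alpha}=\sum_{\alpha'\ne\alpha}|p_\ell-q_{\alpha'}|.
\]
When modes within a triple or a virtual quartet coincide, we take
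\eqref{eq:Dysthe-nine} as the continuous extension of \(W_6\).

\begin{theorem}[Exact Dysthe kernel and persistence on spectral windows]
\label{thm:Dysthe}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Consider a non-permutation resonance with
\(k_*\notin[k_{\min},k_{\max}]\).  Put \(X=k_*-k_{\max}\),
\(Y=k_*-k_{\min}\), \(\nu=k_*-S+k_{\min}+k_{\max}\), and \(\Pi=X_1X_2X_3\).
Then
\begin{equation}
 \boxed{\ W_6=-\frac4{3\gamma\Pi}\Bigl(B_0(3B+cS)
 -\frac{d\,(2B_0I_1+cI_2)}{4L}+\frac{d^2}2I_3\Bigr)-12e,\ }
 \label{eq:Dysthe-exact}
\end{equation}
where
\[
\begin{gathered}
 I_1=2XY+\nu(X+Y)+5L^2,\qquad I_3=XY+\nu(X+Y)+L^2,\\
 I_2=8\Pi-2\nu XY+(X+Y)(L^2-\nu^2).
\end{gathered}
\]

\item Fix \(a\ne0\), \(h,B,C,D,E\), and \(R>0\).  Let
\(\gamma=\lambda\eps h\), \(c=\eps C\), \(d=\eps D\), and \(e=\eps^2E\).
There are \(\eps_R,C_R>0\) such that
\begin{equation}
 \Bigl|W_6-\eps\frac{4BD}{aL}\Bigr|\le C_R\frac{\eps^2}L
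 \label{eq:Dysthe-uniform}
\end{equation}
for \(|\eps|<\eps_R\), \(0\le\lambda\le1\), and every non-permutation
resonance in \([-R,R]^6\).  If \(BD\ne0\), then for small \(\eps\ne0\) the
coefficient has no zero on this set.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The difference of the two cubics has constant sign on
\([k_{\min},k_{\max}]\).  By the argument for \eqref{eq:interlacing}, and the
symmetry of both formulas under \(p\leftrightarrow q\), we may assume
\(q_1<p_1\le p_2<q_2\le q_3<p_3\).  Then \(X=X_3\), \(Y=Y_1\), and \(L=Y-X\).
The triples \((X_\ell)\) and \((Y_\alpha)\) have equal sums and equal
products.  With \(\chi=\Pi/(XY)\), this gives
\[
 X_1+X_2=Y+\nu,\quad X_1X_2=\chi Y,\qquad
 Y_2+Y_3=X+\nu,\quad Y_2Y_3=\chi X,
\]
and \(\Lambda=L(\chi-\nu)\).  The sums without absolute values are
\[
 [1]_9=\frac{3\Lambda}\Pi,\qquad
 [X_\ell+Y_\alpha]_9=\frac{(3k_*-S)\Lambda}\Pi,\qquad
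 [X_\ell Y_\alpha]_9=0.
\]
They produce the term \(B_0(3B+cS)\).  The absolute values resolve as
follows.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
Channels & \(R^{(1)}\) & \(R^{(2)}\)\\
\midrule
\(\ell\le2,\ \alpha=1\) & \(L-\nu+X_\ell\) & \(2X_\ell-X-\nu\)\\
\(\ell\le2,\ \alpha\ge2\) & \(L+\nu-X_\ell\) & \(L-\nu+Y_\alpha\)\\
\(\ell=3,\ \alpha=1\) & \(Y-\nu\) & \(\nu-X\)\\
\(\ell=3,\ \alpha\ge2\) & \(Y+\nu-2Y_\alpha\) & \(L+\nu-Y_\alpha\)\\
\bottomrule
\end{tabular}
\end{center}
Let \(*\) be the substitution that exchanges \((X,X_1,X_2)\) with
\((Y,Y_2,Y_3)\).  It fixes \(\nu\) and \(\chi\), reverses the signs of \(L\)
and of the channel weights, and sends \(R^{(1)}\) to \(-R^{(2)}\).  Hence
\([R^{(2)}]_9=[R^{(1)}]_9^*\) and
\([R^{(2)}X_\ell]_9=[R^{(1)}Y_\alpha]_9^*\).  Summing the rows gives
\begin{align*}
 [R^{(1)}]_9&=\frac{(3L+\nu)(Y+\nu)}{\chi Y}-\frac{2(L+\nu)(X+\nu)}{\chi X}
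   +\frac{3L-\nu}X-\frac{2(L-\nu)}Y+1,\\
 [R^{(1)}Y_\alpha]_9&=\frac{(Y+\nu)(Y^2-X^2+\nu^2)}{\chi Y}
   +\frac{Y^2-\nu^2}X+4X-5Y-5\nu+4\chi,\\
 [R^{(1)}R^{(2)}]_9&=\Theta-\Theta^*+\frac{L(Y-\nu)(\nu-X)}{XY}.
\end{align*}
Here \(\Theta\) collects the first row and the \(X_\ell^{-1}\) part of the
second:
\[
 \Theta=\frac{2(Y+\nu)(\nu X+L^2)}{\chi Y}-\frac{\nu^2-L\nu+2L^2}Y
 -3X+4(\chi-\nu).
\]
Combining each expression with its image under \(*\), we find the common
factor \(\chi-\nu=\Lambda/L\):
\[
\begin{gathered}
 [R^{(1)}+R^{(2)}]_9=\frac{\Lambda I_1}{L\Pi},\qquad
 [R^{(1)}Y_\alpha+R^{(2)}X_\ell]_9=\frac{\Lambda I_2}{L\Pi},\\
 [R^{(1)}R^{(2)}]_9=\frac{2\Lambda I_3}\Pi.
\end{gathered}
\]
Substitution into \eqref{eq:Dysthe-nine} proves \eqref{eq:Dysthe-exact}.

(ii) For \(\gamma=0\), \cite[Theorem~5.1]{SY} gives
\begin{equation}
 W_6=\frac{d\,[4B+c(2S-k_{\min}-k_{\max})]}{aL}-\frac{3d^2}a-12e,
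 \label{eq:spatial}
\end{equation}
which implies \eqref{eq:Dysthe-uniform} because \(L\le2R\).  For
\(\gamma\ne0\) we have \(1/k_*=O(\eps)\), so (i) applies to every resonance
in the window once \(\eps\) is small.  Each of \(X_\ell,Y,\nu\) equals
\(k_*(1+O(\eps))\), uniformly.  Up to factors \(1+O(\eps)\), the quantities
\(3\gamma\Pi\), \(I_1\), \(I_2\), \(I_3\) are therefore \(2ak_*^2\),
\(4k_*^2\), \(4k_*^3\), \(3k_*^2\).  Since \(2B_0=2B+c(S-k_*)\), the terms in
\(ck_*^3\) cancel.  The remaining part of \((S-k_*)I_1+I_2\) is a quadratic
polynomial in \(k_*\) with bounded coefficients, so
\[
 2B_0I_1+cI_2=k_*^2\bigl(8B+O(\eps)\bigr),\qquad B_0=k_*^2\,O(\eps^2).
\]
Inserting these in \eqref{eq:Dysthe-exact} proves
\eqref{eq:Dysthe-uniform}.
\end{proof}

\begin{remark}
On a compact generic patch \(L\) is bounded below, and
\eqref{eq:Dysthe-uniform} reduces to \eqref{eq:SY-Dysthe}.  When \(CD\ne0\),
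formula \eqref{eq:spatial} shows that the order \(\eps^2/L\) of the remainder
is optimal.
\end{remark}

\section{Consistency checks}

The proofs do not rely on the following checks.

The leading term of Corollary~\ref{cor:narrow} agrees with
\eqref{eq:SY-Euler}, and \eqref{eq:two-minus} agrees with
\cite{Hydrotope,Cao}.  Formula \eqref{eq:kappa3} does not display the
symmetry \(p\leftrightarrow q\) at \(n=3\).  For the triples \((4,4,25)\) and
\((1,16,16)\) it gives \(193\) in both orders.

Direct summation of \eqref{eq:nine} and evaluation of
\(v_1^8\cF/(\rho-1)\) both give
\[
\begin{aligned}
 \cN&=-23993/2&&\text{at }u=(2,3,7),\ v=(1,5,6),\\
 \cN&=-4998155019&&\text{at }u=(11,11,14),\ v=(10,13,13).
\end{aligned}
\]
These two points test the branches \(t>1\) and \(t<1\) of \(\psi\).

\section{Discussion and conclusion}

The narrowband law \(-8/L\) gives the sign of the Euler six-wave coefficient
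on every unidirectional resonance with \(k_{\max}/k_{\min}\le\rho_-^2\), and
on none with \(k_{\max}/k_{\min}\ge\rho_+^2\).  Between these ratios the
contact and exchange terms cancel on a hypersurface.  This cancellation set
is too small to admit an additional regular quadratic leading symbol.

The calculation is short because both energies are derivatives of one
potential, so the frequency dependence of every vertex is the single factor
\(\Omega^2-\sk\).  Theorem~\ref{thm:trees} holds in all sectors, but we have
evaluated \(\kappa_{n,m}\) only for \(\min(n,m)\le3\).  The unidirectional
\(4\to4\) coefficient requires one further kernel, \(\kappa_{4,4}\), and we
have not determined its sign.

\appendix
\section{Reduction of the nine Euler channels}
\label{app:reduction}

Assume \eqref{eq:interlacing} and \(v_1=q_1=1\).  Sums over \(\alpha\ge2\)
run over \(\alpha=2,3\).

\paragraph{Contact term.}
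In \eqref{eq:kappa3}, interlacing forces \(A_1=\varnothing\) and
\(3\in A_0\).  Each of \(A_2,A_3\) may be \(\{1\}\) or \(\{2\}\), and
\(A_\alpha=\{1,2\}\) is allowed exactly when \(r_{3\alpha}<0\).  The first
sum is therefore
\begin{align*}
 &\sk\sum_ip_i^2-(\sk-1-2p_1)(p_2^2+p_3^2)-(\sk-1-2p_2)(p_1^2+p_3^2)\\
 &\qquad+p_3\Bigl[(q_2-p_1)(q_3-p_2)+(q_2-p_2)(q_3-p_1)
   +\sum_{\alpha\ge2}(-r_{3\alpha})_+^2\Bigr]\\
 &=\sk(p_1+p_2)+2p_1p_2(\sk-1)+p_3-p_3\sum_{\alpha\ge2}(r_{3\alpha})_+^2.
\end{align*}
Also \(\sh(q_1;p)=1\).  For \(\alpha\ge2\) we have
\(\sh(q_\alpha;p)=2p_1p_2-(r_{3\alpha})_+^2\) and
\(\sk-q_\alpha=p_3+r_{3\alpha}\).  Hence
\begin{equation}
 \kappa_{3,3}=(p_1+p_2)(q_2+q_3)-4p_1p_2+1
 +\sum_{\alpha\ge2}(r_{3\alpha})_+^3.
 \label{eq:kappa33}
\end{equation}

\paragraph{Exchange terms.}
Two pairs with the same sum are nested.  Together with
\eqref{eq:interlacing}, this resolves every minimum in \eqref{eq:nine}:
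\[
 (m_{\ell\alpha})=
 \begin{pmatrix}
 p_1r_{11}&p_2r_{12}&p_2r_{13}\\
 p_2r_{21}&p_1r_{22}&p_1r_{23}\\
 r_{31}^2&(r_{32})_+^3&(r_{33})_+^3
 \end{pmatrix}.
\]
Since \(P(v_\alpha)=P(1)=-(\rho-1)\delta\), the denominators are
\begin{equation}
 (u_i-v_\alpha)(u_j-v_\alpha)=\frac{(\rho-1)\delta}{u_\ell-v_\alpha}.
 \label{eq:denominators}
\end{equation}

\paragraph{Terms without truncated cubes.}
Put \(r=r_{31}=s^2-2\delta\).  Then
\[
\begin{gathered}
 u_1+u_2=1+s,\qquad p_1+p_2=1+r,\qquad
 u_1^3+u_2^3=1+s^3-3\delta(1+s),\\
 v_2+v_3=\rho+s,\qquad v_2v_3=s\rho+\delta,\qquad q_2+q_3=\rho^2+r.
\end{gathered}
\]
Multiply the terms of \(\cN\) without truncated cubes by \((\rho-1)\delta\).
The result is \(Z_0-Z_1-Z_2-Z_3\).  Here \(Z_0\) is the contact term, \(Z_1\)
comes from the channels \((1,1)\) and \((2,1)\), \(Z_2\) from \((3,1)\), and
\(Z_3\) from the four channels with \(\ell\le2\le\alpha\):
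\begin{align*}
 Z_0&=\delta(\rho-1)\bigl[(1+s)\rho+w\bigr]
      \bigl[(1+r)(\rho^2+r)-4w^2+1\bigr],\\
 Z_1&=w\rho(s\rho+\delta)
      \bigl[(s^2-s-2\delta)\rho^2+\delta(1+3s+2\delta)\bigr],\\
 Z_2&=wr^2(s\rho+\delta)(\rho-1),\\
 Z_3&=\rho(\rho+s)\,w\bigl[(1+r)(\rho^2-s\rho+1+r-\delta)-2w^2\bigr]\\
    &\quad+\rho(s\rho+\delta)
      \bigl[2w^2(1+s)-(\rho^2+2+r)(u_1^3+u_2^3)\bigr].
\end{align*}
In both \(Z_0\) and \(Z_1+Z_2+Z_3\), the coefficient of \(\rho^4\) is
\(\delta(1+s)(1+r)\) and that of \(\rho^3\) is \(\delta(\delta-1)(1+r)\).
The difference is \(n_2\rho^2+n_1\rho+n_0\), with
\begin{align*}
 n_2&=s-\delta(3s+9s^2+11s^3)+\delta^2(2-5s-15s^2)-\delta^3(2+6s),\\
 n_1&=-s^2+\delta(1-s+7s^2+4s^3)-\delta^2(5-2s+5s^2)
      +\delta^3(1-13s)-6\delta^4,\\
 n_0&=\delta(s+\delta)\bigl[3s^2-1+\delta(8s+2)+4\delta^2\bigr].
\end{align*}

\paragraph{Truncated cubes.}
Let \(\{\alpha,\alpha'\}=\{2,3\}\) and \(v_{\alpha'}=\rho-\beta_j\).  Then
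\(r_{3\alpha}=1-t_j\), and the denominator \eqref{eq:denominators} of the
channel \((3,\alpha)\) is \((\rho-1)\beta_j\).  Including the cubes from
\eqref{eq:kappa33}, we obtain
\[
 (\rho-1)\cN=\frac{n_2\rho^2+n_1\rho+n_0}\delta
 -\sum_{j=1}^2(1-t_j)_+^3
 \Bigl[\frac{w(\rho-\beta_j)}{\beta_j}-(\rho-1)e_2\Bigr].
\]
Write \((1-t_j)_+^3=1-t_j\psi(t_j)\).  The terms containing \(\psi\) form the
sum in \eqref{eq:F}.  Since \(1/\beta_1+1/\beta_2=(\rho-s)/\delta\), the
other terms are
\[
 \frac{n_2\rho^2+n_1\rho+n_0-w\rho(\rho-s)}\delta+2w+2(\rho-1)e_2.
\]
The numerator vanishes at \(\delta=0\), and collecting powers of \(\delta\)
gives \eqref{eq:F0}.  This proves \((\rho-1)\cN=\cF\).

\end{document}
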